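\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\usepackage{fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\mE}{\mathbb{E}}
\newcommand{\mV}{\mathrm{Var}}
\newcommand{\cov}{\mathrm{Cov}}
\newcommand{\fhat}{\widehat{f}}
\newcommand{\cross}{\mathrm{cross}}
\newcommand{\given}{\,|\,}
\newcommand{\convD}{\overset{d}{\longrightarrow}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title{\bf A Short Proof of the Efficiency of Semi-Supervised U-statistics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Unlabeled covariates can reduce the variance of a U-statistic. Kim, Wasserman, Balakrishnan and Neykov showed that a cross-fit semi-supervised U-statistic is asymptotically Normal, and that its best asymptotic variance equals a local minimax lower bound. We give short, self-contained proofs of both statements from one variance identity. The lower bound follows from the Cauchy--Schwarz inequality and the mean value theorem, applied along a line segment of distributions on which every expectation is a polynomial. The proof uses no prior distribution, covers all kernel orders and sample size regimes at once, and weakens the moment condition from $2+\upsilon$ moments to two. The same argument gives their second-order lower bound for the squared mean in a few lines.
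\end{abstract}

\section{Introduction}

In many studies, covariates are cheap to collect and responses are expensive. A basic question is how much the unlabeled covariates help in estimating a parameter of the response distribution. For parameters estimated by U-statistics, \citet{kim2024} answered this question with an efficiency theorem in two parts. Their Theorem~1 gives the limiting distribution and mean squared error of a cross-fit estimator. Their Theorem~5 shows that no estimator improves on the best such error in the local asymptotic minimax sense.

The second part carries most of the technical weight. Its proof places a product prior on a two-parameter family, integrates by parts in each parameter, and inverts the resulting information matrix. This is done first for bounded kernels of order one, and then extended to unbounded kernels and to higher orders. The purpose of this paper is to show that these steps can be avoided.

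\subsection{Contributions}

We prove both parts at full strength. Apart from elementary calculus and probability, the only result we take as given is the i.i.d.\ central limit theorem.
\begin{itemize}
\item \textbf{Minimax lower bound:} We prove Theorem~5 of \citet{kim2024} under a finite second moment (Theorem~\ref{thm:lower}). The proof moves along one line segment $(1+tg)\,dP$, whose score is the leading term of the estimator with a bounded function in place of the projected kernel. Since the likelihood is a polynomial in $t$, no regularity conditions need checking.
\item \textbf{Asymptotic Normality:} We prove their Theorem~1 (Theorem~\ref{thm:upper}) from one $L_2$ approximation that is uniform in the unlabeled sample size. The ingredients here are standard, and the gain is economy. We need neither Lindeberg's condition nor the higher-order terms of the Hoeffding decomposition.
\item \textbf{Second-order lower bound:} We prove a finite-sample inequality (Theorem~\ref{thm:second}) that implies their Theorem~7, replacing a five-dimensional Bhattacharyya-type calculation.
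\end{itemize}
We do not revisit their plug-in estimator, Berry--Esseen bounds or adaptive estimator.

\subsection{Related Work}

Semi-supervised estimation of means is studied by \citet{zhang2019} and \citet{zhang2022}, and \citet{cannings2022} use unlabeled data to improve U-statistics. \citet{xu2025} derive semi-supervised efficiency bounds for general parameters, stated for regular estimators, whereas the bound considered here concerns all estimators. Our proof of Theorem~\ref{thm:upper} shares its two main ideas with that of \citet{kim2024}: the projection of \citet{hoeffding1948}, and conditioning on the training fold as in \citet{chernozhukov2018}.

The usual elementary route to a sharp local minimax bound is the van Trees inequality \citep{gill1995,gassiat2024}. Even in one dimension, it requires a suitable prior, an integration by parts and a computation of the joint information of prior and data. We use an older idea, which is to apply the Cram\'er--Rao inequality to a biased estimator and control the bias by the risk. It goes back to \citet{hodges1951} and was developed by \citet{brown1991}. An early local asymptotic minimax bound appears in \citet{chernoff1956}, who attributes it to Stein and Rubin. We claim no novelty for Lemma~\ref{lem:path}, which is a simple form of this idea. \citet{derumigny2023} give related inequalities along paths, and \citet[Example~1]{young2026} obtains the same bound for a linear target and constant information from an augmented van Trees inequality. Paths of the form $(1+tg)\,dP$ are also standard \citep[Chapter~25]{vandervaart1998}. Our contribution is to combine these tools with a direction $g$ that reduces the two-sample problem to the identity~\eqref{eq:identity} below.

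\subsection{Outline}

Section~\ref{sec:setup} sets up the problem and derives the variance identity. Sections~\ref{sec:cross} and~\ref{sec:lower} state the results, and Section~\ref{sec:discussion} comments on the method. Complete proofs are in Appendices~\ref{app:lemma} and~\ref{app:proofs}.

\subsection{Notation}

Expectations without a subscript are taken under the true distribution $P$, and $\|Z\|=(\mE Z^2)^{1/2}$. We identify a function of $(x,y)$ with its value at an independent draw $(X,Y)\sim P$, and call it centered if its mean is zero. For a function $a$ of $y$, we write $\bar a(x)=\mE\{a(Y)\given X=x\}$.

\section{Problem Setup and Motivation}\label{sec:setup}

We observe labeled pairs $(X_i,Y_i)\sim P$ for $1\le i\le n$ and unlabeled covariates $X_i\sim P_X$ for $n<i\le n+m$, all independent. Here $m=m_n\ge0$ is any deterministic sequence. The labeled fraction
\[
\rho:=\frac{n}{n+m}\qquad\text{satisfies}\qquad m\rho=n(1-\rho).
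\]
Let $\ell$ be a symmetric kernel of fixed order $r$ with $\sigma_\ell^2:=\mV\{\ell(Y_1,\dots,Y_r)\}<\infty$, and take $n\ge\max\{r,2\}$. The target is $\psi:=\mE\{\ell(Y_1,\dots,Y_r)\}$. The classical U-statistic $U$ is the average of $\ell(Y_A)$ over all $r$-element subsets $A$ of $\{1,\dots,n\}$, where $Y_A=(Y_i)_{i\in A}$. Define
\[
\ell_1(y):=\mE\{\ell(y,Y_2,\dots,Y_r)\},\qquad \psi_1:=\bar\ell_1,\qquad u:=\ell_1-\psi,
\]
and
\[
\sigma_1^2:=\mE[\mV\{\ell_1(Y)\given X\}]=\|u-\bar u\|^2,\qquad
\sigma_2^2:=\mV\{\psi_1(X)\}=\|\bar u\|^2 .
\]

One sum drives both halves of the theory. For centered, square-integrable functions $a(y)$ and $b(x)$, let
\[
S(a,b):=\sum_{i=1}^n\{a(Y_i)-(1-\rho)b(X_i)\}+\rho\sum_{i=n+1}^{n+m}b(X_i).
\]
To express its variance, we use the positive semi-definite form
\[
\langle a,a'\rangle_\rho:=\mE(aa')-(1-\rho)\mE(\bar a\,\bar a'),\qquad
\|a\|_\rho^2:=\langle a,a\rangle_\rho=\|a-\bar a\|^2+\rho\|\bar a\|^2\le\|a\|^2 .
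\]
In particular $\|u\|_\rho^2=\sigma_1^2+\rho\sigma_2^2$. The summands of $S(a,b)$ are independent and centered, and $\mE(ab)=\mE(\bar ab)$. Hence
\begin{equation}\label{eq:identity}
\frac1n\|S(a,b)\|^2=\|a-(1-\rho)b\|^2+\rho(1-\rho)\|b\|^2=\|a\|_\rho^2+(1-\rho)\|b-\bar a\|^2 .
\end{equation}
We will read~\eqref{eq:identity} first as the variance of an estimator and then as a Fisher information.

\section{Estimation with Cross-Fitting}\label{sec:cross}

Let $J_1$ index the first $\lfloor n/2\rfloor$ labeled and the first $\lfloor m/2\rfloor$ unlabeled observations, and let $J_2$ index the rest. For $k=1,2$, let $\fhat_k$ be a real-valued function trained on the observations in $J_k$, and set $\fhat_{\cross}(X_i):=\fhat_k(X_i)$ for $i\notin J_k$. The estimator of \citet{kim2024} is
\[
U_{\cross}:=U-\frac rn\sum_{i=1}^n\fhat_{\cross}(X_i)+\frac r{n+m}\sum_{i=1}^{n+m}\fhat_{\cross}(X_i).
\]
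For a fixed function $f$ with $\mV\{f(X)\}<\infty$, put
\[
\Lambda_{n,m,f}:=r^2\mV\{\ell_1(Y)\}+\frac{r^2m}{n+m}\bigl[\mV\{f(X)\}-2\cov\{f(X),\psi_1(X)\}\bigr].
\]
With $v:=f-\mE f$, identity~\eqref{eq:identity} gives
\begin{equation}\label{eq:Lambda}
\Lambda_{n,m,f}=r^2\bigl\{\sigma_1^2+\rho\sigma_2^2+(1-\rho)\|v-\bar u\|^2\bigr\}=\frac{r^2}{n}\|S(u,v)\|^2 .
\end{equation}
Thus $\Lambda_{n,m,f}\ge r^2\sigma_1^2$, and the choice $f=\psi_1$ minimizes $\Lambda_{n,m,f}$.

\begin{theorem}[\citealp{kim2024}, Theorem 1]\label{thm:upper}
Suppose that $\sigma_1^2>0$ and that $\Delta_k^2:=\mE[\{\fhat_k(X)-f(X)\}^2]\to0$ for $k=1,2$. Then, for any sequence $m=m_n$, as $n\to\infty$,
\[
\frac{\sqrt n\,(U_{\cross}-\psi)}{\sqrt{\Lambda_{n,m,f}}}\convD N(0,1)
\qquad\text{and}\qquad
\frac{n\,\mE\{(U_{\cross}-\psi)^2\}}{\Lambda_{n,m,f}}\longrightarrow1 .
\]
\end{theorem}

The proof, in Appendix~\ref{app:upper}, shows that $U_{\cross}-\psi$ is close to $rS(u,v)/n$ in $L_2$.

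\section{Minimax Lower Bound}\label{sec:lower}

Suppose that $P$ has a density, and fix a version of the conditional density of $Y$ given $X=x$ that integrates to one for every $x$. All conditional expectations given $X=x$ refer to this version. For $0<\delta\le1$, let $\mathcal F_P(\delta)$ consist of the distributions
\[
dQ=\{1+h_1(x,y)\}\{1+h_2(x)\}\,dP,
\]
where $\mE\{h_1(x,Y)\given X=x\}=0$ for every $x$, $\mE\{h_2(X)\}=0$, and $|h_1|,|h_2|\le\delta$ everywhere. Write $\psi_Q:=\mE_Q\{\ell(Y_1,\dots,Y_r)\}$. The local minimax risk is
\[
\mathcal R_{n,K}:=\inf_{T}\sup_{Q\in\mathcal F_P(K/\sqrt n)}n\,\mE_Q\{(T-\psi_Q)^2\},
\]
where $T$ ranges over all estimators based on the labeled and unlabeled data.

\begin{theorem}\label{thm:lower}
Suppose that $\mE\{\ell^2(Y_1,\dots,Y_r)\}<\infty$ and $m/n\to\lambda\in[0,\infty]$. Then
\[
\liminf_{K\to\infty}\,\liminf_{n\to\infty}\,\mathcal R_{n,K}\ \ge\ r^2\sigma_1^2+\frac{r^2}{1+\lambda}\,\sigma_2^2 .
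\]
\end{theorem}

This is Theorem~5 of \citet{kim2024} without their assumption of a moment of order $2+\upsilon$ for some $\upsilon>0$. By~\eqref{eq:Lambda}, the right-hand side is the limit of $\Lambda_{n,m,\psi_1}$, so the two theorems together give the efficiency of $U_{\cross}$.

The idea of the proof, given in Appendix~\ref{app:lower}, is as follows. The mean of an estimator with small risk must be close to the target at both ends of a path. By the Cauchy--Schwarz inequality, that mean moves no faster than the square root of risk times information. On a long path the errors at the two ends are negligible, and comparing the two speeds gives the sharp constant.

\subsection{Second-order Lower Bound}

The same reasoning applies to the squared mean. Fix $\sigma_X,\sigma_\varepsilon>0$, and let $\mathcal P_{\mathrm{mean}}$ contain the laws of $(X,Y)$ with $Y=X+\varepsilon$, where $X\sim N(\alpha,\sigma_X^2)$ and $\varepsilon\sim N(\beta,\sigma_\varepsilon^2)$ are independent and $\alpha,\beta\in\mathbb R$. Write $\mu_Q:=\mE_Q(Y)$ and $s^2:=\sigma_\varepsilon^2+\rho\sigma_X^2$.

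\begin{theorem}\label{thm:second}
For all $n\ge1$, $m\ge0$, $\mu_0\in\mathbb R$ and $K>0$,
\[
\inf_T\sup_{\substack{Q\in\mathcal P_{\mathrm{mean}}\\ |\mu_Q-\mu_0|\le K/\sqrt n}}\mE_Q\{(T-\mu_Q^2)^2\}
\ \ge\ \Bigl(1+\frac{2s}{K}\Bigr)^{-2}\Bigl(\frac{4\mu_0^2s^2}{n}+\frac{K^2s^2}{n^2}\Bigr).
\]
\end{theorem}

Since $s^2\le\sigma_\varepsilon^2+\sigma_X^2$, for large $K$ we have $K^2\ge2s^2$ for all $n$ and $m$. The ratio of the minimax risk to $4\mu_0^2s^2/n+2s^4/n^2$ is then at least $(1+2s/K)^{-2}$, which tends to one as $K\to\infty$, uniformly in $n$, $m$ and $\mu_0$. This implies Theorem~7 of \citet{kim2024}. It also shows that their statement remains true with any positive constant in place of the $2$ in $2s^4/n^2$.

\section{Discussion}\label{sec:discussion}

Our lower bound evaluates the target only at the two ends of a segment. For this reason the order of the kernel enters through a single expansion of a product. The unlabeled sample size enters only through the form $\langle\cdot,\cdot\rangle_\rho$, which is continuous on $0\le\rho\le1$, so the regimes $m\ll n$ and $m\gg n$ need no separate treatment.

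The method does give something up at finite $K$. For a fixed bounded direction, it loses a relative amount of order $K^{-1}$, compared with $K^{-2}$ for the van Trees inequality. It also bounds only the maximum risk, and not a Bayes risk. Neither point affects the theorems above.

\begin{thebibliography}{99}

\bibitem[Brown and Low(1991)]{brown1991}
Brown, L.~D. and Low, M.~G. (1991). Information inequality bounds on the minimax risk (with an application to nonparametric regression). {\em The Annals of Statistics}, 19(1):329--337.

\bibitem[Cannings and Fan(2022)]{cannings2022}
Cannings, T.~I. and Fan, Y. (2022). The correlation-assisted missing data estimator. {\em Journal of Machine Learning Research}, 23(41).

\bibitem[Chernoff(1956)]{chernoff1956}
Chernoff, H. (1956). Large-sample theory: parametric case. {\em The Annals of Mathematical Statistics}, 27(1):1--22.

\bibitem[Chernozhukov et~al.(2018)]{chernozhukov2018}
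Chernozhukov, V., Chetverikov, D., Demirer, M., Duflo, E., Hansen, C., Newey, W., and Robins, J. (2018). Double/debiased machine learning for treatment and structural parameters. {\em The Econometrics Journal}, 21(1):C1--C68.

\bibitem[Derumigny and Schmidt-Hieber(2023)]{derumigny2023}
Derumigny, A. and Schmidt-Hieber, J. (2023). On lower bounds for the bias-variance trade-off. {\em The Annals of Statistics}, 51(4). arXiv:2006.00278.

\bibitem[Gassiat and Stoltz(2024)]{gassiat2024}
Gassiat, E. and Stoltz, G. (2024). The van Trees inequality in the spirit of H\'ajek and Le Cam. {\em Statistical Science}, 39(4):644--653.

\bibitem[Gill and Levit(1995)]{gill1995}
Gill, R.~D. and Levit, B.~Y. (1995). Applications of the van Trees inequality: a Bayesian Cram\'er--Rao bound. {\em Bernoulli}, 1(1--2):59--79.

\bibitem[Hodges and Lehmann(1951)]{hodges1951}
Hodges, J.~L. and Lehmann, E.~L. (1951). Some applications of the Cram\'er--Rao inequality. In {\em Proceedings of the Second Berkeley Symposium on Mathematical Statistics and Probability}, pages 13--22.

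\bibitem[Hoeffding(1948)]{hoeffding1948}
Hoeffding, W. (1948). A class of statistics with asymptotically normal distribution. {\em The Annals of Mathematical Statistics}, 19(3):293--325.

\bibitem[Kim et~al.(2024)]{kim2024}
Kim, I., Wasserman, L., Balakrishnan, S., and Neykov, M. (2024). Semi-supervised U-statistics. arXiv:2402.18921. Theorem numbers refer to the 2024 arXiv text.

\bibitem[van~der Vaart(1998)]{vandervaart1998}
van~der Vaart, A.~W. (1998). {\em Asymptotic Statistics}. Cambridge University Press.

\bibitem[Xu et~al.(2025)]{xu2025}
Xu, Z., Witten, D., and Shojaie, A. (2025). A unified framework for semiparametrically efficient semi-supervised learning. arXiv:2502.17741.

\bibitem[Young(2026)]{young2026}
Young, E.~H. (2026). The augmented van Trees inequality. arXiv:2603.04686.

\bibitem[Zhang et~al.(2019)]{zhang2019}
Zhang, A., Brown, L.~D., and Cai, T.~T. (2019). Semi-supervised inference: general theory and estimation of means. {\em The Annals of Statistics}, 47(5):2538--2566.

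\bibitem[Zhang and Bradic(2022)]{zhang2022}
Zhang, Y. and Bradic, J. (2022). High-dimensional semi-supervised learning: in search of optimal inference of the mean. {\em Biometrika}, 109(2):387--403.

\end{thebibliography}

\appendix

\section{Technical Lemma}\label{app:lemma}

Both lower bounds use the following form of the information inequality.

\begin{lemma}\label{lem:path}
Let $\mE_t$, $0\le t\le\tau$, denote expectation under a family of distributions, let $\theta_t$ be real numbers, and let $T$ be a statistic with $\mE_t\{(T-\theta_t)^2\}\le R$ for all $t$. Suppose that $t\mapsto\mE_tT$ is differentiable on $[0,\tau]$ with derivative $\mE_t(TS_t)$, where $\mE_tS_t=0$ and $\mE_tS_t^2\le I$. Then
\[
|\theta_\tau-\theta_0|\le\bigl(2+\tau\sqrt I\bigr)\sqrt R .
\]
\end{lemma}

\begin{proof}
The derivative equals $\mE_t\{(T-\theta_t)S_t\}$, which is at most $\sqrt{RI}$ in absolute value. By the mean value theorem, $|\mE_\tau T-\mE_0T|\le\tau\sqrt{RI}$. Finally, $|\mE_tT-\theta_t|\le\sqrt R$ at $t=0$ and at $t=\tau$.
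\end{proof}

\section{Proofs of Main Results}\label{app:proofs}

\subsection{Proof of Theorem~\ref{thm:upper}}\label{app:upper}

Set $w_i:=-(1-\rho)/n$ for $i\le n$ and $w_i:=\rho/n$ for $i>n$, so that $U_{\cross}=U+r\sum_iw_i\fhat_{\cross}(X_i)$. These weights satisfy $\sum_iw_i=0$ and $\sum_iw_i^2=(1-\rho)/n$. With $h(Y_A):=\ell(Y_A)-\psi-\sum_{i\in A}u(Y_i)$, we have
\[
U_{\cross}-\psi=\frac rnS(u,v)+R_0+rR_1+rR_2,
\]
where
\[
R_0:=\binom nr^{-1}\sum_Ah(Y_A)\qquad\text{and}\qquad
R_k:=\sum_{i\notin J_k}w_i\{\fhat_k(X_i)-f(X_i)\},\quad k=1,2.
\]

\paragraph{Step 1: The remainders.}
For each $i\in A$ we have $\mE\{h(Y_A)\given Y_i\}=0$. Hence $h(Y_A)$ is orthogonal to $\sum_{i\in A}u(Y_i)$, so $\|h(Y_A)\|\le\sigma_\ell$. Conditioning on the shared variable, if there is one, also shows that $\mE\{h(Y_A)h(Y_B)\}=0$ when $|A\cap B|\le1$. By a union bound, the fraction of pairs $(A,B)$ with $|A\cap B|\ge2$ is at most $\binom r2\frac{r(r-1)}{n(n-1)}\le r^4/n^2$. Therefore $\|R_0\|\le r^2\sigma_\ell/n$.

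Each fold has $n'$ labeled and $m'$ unlabeled observations, with $|n'-n/2|\le1/2$ and $|m'-m/2|\le1/2$. Since $m\rho=n(1-\rho)$, its total weight $\{\rho m'-(1-\rho)n'\}/n$ is at most $1/(2n)$ in absolute value. Given $\fhat_k$, the variables $\fhat_k(X_i)-f(X_i)$, $i\notin J_k$, are i.i.d., say with mean $c$ and variance $d^2$. Thus
\[
\mE(R_k^2\given\fhat_k)=d^2\sum_{i\notin J_k}w_i^2+c^2\Bigl(\sum_{i\notin J_k}w_i\Bigr)^2\le\frac{d^2+c^2}{n},
\]
and $\mE(d^2+c^2)=\Delta_k^2$. Altogether,
\begin{equation}\label{eq:approx}
\Bigl\|\sqrt n\,(U_{\cross}-\psi)-\frac r{\sqrt n}S(u,v)\Bigr\|\le\frac{r^2\sigma_\ell}{\sqrt n}+r(\Delta_1+\Delta_2)\longrightarrow0 .
\end{equation}
By~\eqref{eq:Lambda}, $rS(u,v)/\sqrt n$ has norm $\sqrt{\Lambda_{n,m,f}}\ge r\sigma_1>0$. The claim about the mean squared error now follows from the triangle inequality.

\paragraph{Step 2: The limit law.}
By~\eqref{eq:approx}, it remains to show that $S(u,v)/\|S(u,v)\|\convD N(0,1)$. Every subsequence has a further subsequence along which $\rho$ converges, so we may assume $\rho\to\rho_*\in[0,1]$. Write
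\[
\frac{S(u,v)}{\sqrt n}=\frac1{\sqrt n}\sum_{i=1}^n\{u(Y_i)-(1-\rho)v(X_i)\}+\sqrt{\rho(1-\rho)}\,\frac1{\sqrt m}\sum_{i=n+1}^{n+m}v(X_i),
\]
where the last term is zero if $m=0$. Replacing $\rho$ by $\rho_*$ changes the right-hand side by $o(1)$ in $L_2$. After this replacement, the i.i.d.\ central limit theorem applies to the first term. The second term vanishes if $\rho_*\in\{0,1\}$. Otherwise $m\to\infty$, and the same theorem applies to it. The two terms are independent, so their sum converges to a centered Normal law with variance $\|u-(1-\rho_*)v\|^2+\rho_*(1-\rho_*)\|v\|^2$. By~\eqref{eq:identity}, this variance is the limit of $\|S(u,v)\|^2/n$ and is at least $\sigma_1^2>0$. \qed

\subsection{Proof of Theorem~\ref{thm:lower}}\label{app:lower}

Let $\rho_*:=\lim\rho=1/(1+\lambda)$. The claimed bound is $r^2\|u\|_{\rho_*}^2$, which we may assume is positive. Fix a centered function $\phi(y)$ with $|\phi|\le M$ everywhere and $\|\phi\|_{\rho_*}>0$. Fix $K>0$, take $n\ge K^2$, and put $\delta:=K/\sqrt n\le1$.

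\paragraph{Step 1: A segment in $\mathcal F_P(\delta)$.}
Define
\[
g(x,y):=\phi(y)-(1-\rho)\bar\phi(x),\qquad dQ_t:=(1+tg)\,dP,\qquad 0\le t\le\tau:=\frac{\delta}{4M}.
\]
Then $1+tg=(1+h_1)(1+h_2)$ with $h_2=t\rho\bar\phi$ and $h_1=t(\phi-\bar\phi)/(1+h_2)$. Here $h_2$ is centered, $h_1$ has conditional mean zero given each $x$, $|h_2|\le\delta/4$ and $|h_1|\le2\delta/3$. Hence $Q_t\in\mathcal F_P(\delta)$, and the $X$-marginal of $Q_t$ is $(1+t\rho\bar\phi)\,dP_X$.

\paragraph{Step 2: The information.}
Let $\xi_1,\dots,\xi_{n+m}$ be the summands of $S(\phi,\bar\phi)$, that is, $\xi_i=g(X_i,Y_i)$ for $i\le n$ and $\xi_i=\rho\bar\phi(X_i)$ for $i>n$. They satisfy $|t\xi_i|\le\delta/2$, and the likelihood ratio of the data under $Q_t$ relative to $P$ is $\prod_i(1+t\xi_i)$. Let $T$ be an estimator with finite maximum risk over $\mathcal F_P(\delta)$, so that $\mE T^2<\infty$. Writing $\mE_t$ for $\mE_{Q_t}$, we see that $\mE_tT=\mE\{T\prod_i(1+t\xi_i)\}$ is a polynomial in $t$, with derivative $\mE_t(TS_t)$ for
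\[
S_t:=\sum_{i=1}^{n+m}\frac{\xi_i}{1+t\xi_i}.
\]
Under $Q_t$ these summands are independent, with means $\mE\xi_i=0$ and second moments $\mE\{\xi_i^2/(1+t\xi_i)\}$. By~\eqref{eq:identity},
\[
\mE_tS_t^2\le\frac{\|S(\phi,\bar\phi)\|^2}{1-\delta/2}=\frac{n\|\phi\|_\rho^2}{1-\delta/2}=:I .
\]

\paragraph{Step 3: The change in the target.}
Expanding the product and using the symmetry of $\ell$,
\[
\psi_{Q_\tau}=\mE\Bigl[\ell(Y_1,\dots,Y_r)\prod_{j=1}^r\{1+\tau g(X_j,Y_j)\}\Bigr]
=\psi+r\tau\,\mE(\ell_1g)+O(\tau^2).
\]
Since $|\tau g|\le2M\tau\le1$, the remainder is at most $2^r(2M\tau)^2\,\mE|\ell|$ in absolute value, whatever the value of $m$. As $g$ is centered, $\mE(\ell_1g)=\mE(ug)=\langle u,\phi\rangle_\rho$.

\paragraph{Conclusion.}
Apply Lemma~\ref{lem:path} with $\theta_t=\psi_{Q_t}$, divide by $\tau=K/(4M\sqrt n)$, and take the infimum over $T$. This gives
\[
r\langle u,\phi\rangle_\rho-O(\tau)\le\Bigl(\frac{8M}{K}+\frac{\|\phi\|_\rho}{\sqrt{1-\delta/2}}\Bigr)\sqrt{\mathcal R_{n,K}},
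\]
which also holds trivially if $\mathcal R_{n,K}=\infty$. Letting $n\to\infty$ and then $K\to\infty$, we obtain
\[
\liminf_{K\to\infty}\,\liminf_{n\to\infty}\sqrt{\mathcal R_{n,K}}\ \ge\ \frac{r\langle u,\phi\rangle_{\rho_*}}{\|\phi\|_{\rho_*}} .
\]
The left-hand side does not depend on $\phi$. Let $\phi$ run through centered truncations of $u$, which converge to $u$ in $L_2$. Since $\|\cdot\|_{\rho_*}\le\|\cdot\|$, the right-hand side converges to $r\|u\|_{\rho_*}$. \qed

\subsection{Proof of Theorem~\ref{thm:second}}

After replacing $(X,Y)$ by $(-X,-Y)$ if necessary, we may assume $\mu_0\ge0$. For $0\le t\le\tau:=K/\sqrt n$, let $Q_t\in\mathcal P_{\mathrm{mean}}$ have $\alpha=\mu_0+t\rho\sigma_X^2/s^2$ and $\beta=t\sigma_\varepsilon^2/s^2$, so that $\mu_{Q_t}=\mu_0+t$. The likelihood ratio of the data under $Q_t$ relative to $Q_0$ is $\exp(tS_0-t^2I/2)$, where
\[
S_0:=\frac1{s^2}\Bigl\{\rho\sum_{i=1}^{n+m}(X_i-\mu_0)+\sum_{i=1}^n(Y_i-X_i)\Bigr\},\qquad
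I:=\frac{(n+m)\rho^2\sigma_X^2+n\sigma_\varepsilon^2}{s^4}=\frac n{s^2}.
\]
Under $Q_t$, the variable $S_t:=S_0-tI$ is $N(0,I)$. Let $T$ have maximum risk $R<\infty$. Then $\mE_0T^2<\infty$ and $S_0$ has all exponential moments, so dominated convergence shows that $\mE_tT$ has derivative $\mE_t(TS_t)$. Lemma~\ref{lem:path} with $\theta_t=(\mu_0+t)^2$ gives
\[
\sqrt R\ \ge\ \frac{2\mu_0K/\sqrt n+K^2/n}{2+K/s}=\Bigl(1+\frac{2s}K\Bigr)^{-1}\Bigl(\frac{2\mu_0s}{\sqrt n}+\frac{Ks}{n}\Bigr).
\]
Squaring and dropping the non-negative cross term proves the claim. \qed

\end{document}
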